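\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Blow-up for KdV on star graphs]{Stable finite-time blow-up for the Korteweg--de Vries equation on metric star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that real solutions of the Korteweg--de Vries equation on a metric star graph can blow up in finite time, even when the linear flow is contractive or unitary. We construct smooth self-similar solutions for an explicit range of vertex conditions, and this range is sharp for a class of symmetric junctions. We then prove that the blow-up is asymptotically stable in a part of this range. As a consequence, every finite star graph with both incoming and outgoing edges carries an open set of dissipative vertex conditions for which an open set of $L^2$ data blows up. These data include arbitrarily small smooth functions with compact support.
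\end{abstract}
\maketitle

\section{Introduction}

Metric graphs are the simplest models for waves in branching media, such as networks of channels or arteries \cite{BC}. A basic model for long waves in each branch is the Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
u_t+u_{xxx}+uu_x=0.
\end{equation}
On the line its real solutions are global for data in $L^2$ \cite{Bourgain}, and even in $H^{-1}$ \cite{KV}. Singularities are known for complex solutions \cite{Birnir} and for higher powers in the nonlinearity \cite{MM}. Pokhozhaev \cite{Pok} also obtained nonexistence of global solutions for certain boundary value problems by the test function method. In this paper we show that a single vertex can produce a stable singularity for \eqref{kdv}, even if the vertex conditions are linear, homogeneous and conservative for the linearized equation.

\subsection{Previous works for the KdV equation on star graphs}
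Mugnolo, Noja and Seifert \cite{MNS1} characterized the vertex conditions for which the Airy operator generates a contraction semigroup or a unitary group. The nonlinear theory began with Cavalcante \cite{Cav}, who used the boundary forcing operators of \cite{CK,Holmer} to prove local well-posedness on the $\mathcal Y$-junction in $H^s$, $-\frac12<s<\frac32$, $s\ne\frac12$. Cavalcante and Marques \cite{CM} extended this to general star graphs. Stationary and solitary waves are studied in \cite{AC,MNS2}, and graphs with bounded edges in \cite{CPS}.

Recently, Cavalcante and De Nitti \cite{CD} proved that the $L^2$ solutions on the $\mathcal Y$-junction are global under an algebraic relation which cancels the cubic flux through the vertex. This relation has codimension one. To our knowledge, neither global existence nor blow-up was known for a dissipative vertex with nonzero cubic flux. The same obstacle on a bounded interval is pointed out in \cite{RUZ}.

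\subsection{Formulation of the problem}
Let $\G$ be the star graph made of $m$ incoming edges $(-\infty,0)$ and $n$ outgoing edges $(0,+\infty)$. The $\mathcal Y$-junction is the case $(m,n)=(1,2)$. A function on $\G$ is written
$$u=(u^-,u^+)=(u^-_1,\dots,u^-_m,u^+_1,\dots,u^+_n),$$
and $H^k(\G)$ is the product of the Sobolev spaces of the edges. We study real solutions of \eqref{kdv} on every edge, with $u(0)=u_0\in L^2(\G)$. The equation is invariant under $u(t)\mapsto D_\kappa u(\kappa^3t)$, where
$$D_\kappa f(x)=\kappa^2f(\kappa x),\qquad \|D_\kappa f\|_{L^2}=\kappa^{3/2}\|f\|_{L^2}.$$

\subsection{Choices of boundary conditions}
We use the following scale invariant conditions, which belong to the class described in \cite{MNS1}.

\begin{definition}
A \emph{dissipative condition} is a pair $(Y,K)$, where $Y$ is a subspace of $\R^{m+n}$ and $K:\R^n\to\R^m$ is linear with $\|K\|\le1$. It requires that, at $x=0$,
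\begin{equation}\label{vc}
u\in Y,\qquad u_x^-=Ku_x^+,\qquad (-u_{xx}^-,u_{xx}^+)\in Y^\perp.
\end{equation}
It is \emph{unitary} if $m=n$ and $K$ is orthogonal.
\end{definition}

For a solution in $C_tH^3(\G)$, integration by parts gives
\begin{equation}\label{mass}
\frac{d}{dt}\|u\|_{L^2}^2=\Big[|Ku_x^+|^2-|u_x^+|^2+\frac23\sum_j(u_j^+)^3-\frac23\sum_i(u_i^-)^3\Big]_{x=0}.
\end{equation}
For the linear equation the cubic terms are absent. Its flow is a contraction semigroup, and a unitary group in the unitary case.

Given $\alpha_j>0$ and $\beta_j\in\R$, the \emph{type 1 conditions} are
\begin{equation}\label{type1}
u_i^-=\alpha_ju_j^+,\qquad \partial_xu_i^-=\sum_j\beta_j\partial_xu_j^+,\qquad \sum_i\partial_x^2u_i^-=\sum_j\frac1{\alpha_j}\partial_x^2u_j^+
\end{equation}
at $x=0$, for all $i$ and $j$. On the $\mathcal Y$-junction these are the conditions of \cite[Corollary 1.1]{Cav} and \cite{CD}. We set
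$$\nu=m\sum_j\beta_j^2,\qquad r=\frac1m\sum_j\alpha_j^{-3},\qquad \rho=\frac1m\sum_j\alpha_j^{-2},\qquad \omega=-\sum_j\beta_j\alpha_j^{-3/2}.$$
The conditions \eqref{type1} are dissipative when $\nu\le1$. The range $3\beta_j^2\le1$ singled out in \cite{Cav} is contained in $\nu\le\frac23$. The cubic term in \eqref{mass} equals $\frac23m(r-1)(u_1^-)^3$, so for \eqref{kdv} the global result of \cite{CD} concerns $r=1$.

\subsection{Principal results}
A self-similar solution has the form
\begin{equation}\label{ss}
u(x,t)=\lambda(t)^{-2}U\big(x/\lambda(t)\big),\qquad \lambda(t)=\big(3(T-t)\big)^{1/3}.
\end{equation}
We call $U$ a \emph{profile} if $U\neq0$, the function \eqref{ss} satisfies \eqref{kdv} and the vertex conditions, and $|U^{(k)}(y)|\le c_k(1+|y|)^{-2-k}$ for all $k\ge0$. The solution \eqref{ss} then belongs to every $H^k(\G)$ for $t<T$ and stays bounded away from the vertex, while
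$$\|u(t)\|_{L^2}=\big(3(T-t)\big)^{-1/2}\|U\|_{L^2}.$$
For $0<r<1$ we define
$$\omega_*(r)=(1-\sigma)\sqrt{1+2\sigma},\qquad \sigma=\sqrt{1-r}.$$

\begin{theorem}\label{thm1}
Consider the conditions \eqref{type1} with $r<1$ and $\nu\le1$.
\begin{itemize}
\item[(i)] Assume that $\nu\le\frac23$ or that $r+3\rho\le\frac12$. If $\omega>\omega_*(r)$, then there exists a profile.
\item[(ii)] Assume that $\nu\le\frac23$ and $\alpha_1=\dots=\alpha_n$. If $\omega\le\omega_*(r)$, then there is no solution of the form \eqref{ss} with $0\ne U\in H^3(\G)$.
\end{itemize}
\end{theorem}

\begin{remark}
Here are three examples.

(a) On the $\mathcal Y$-junction take $\alpha_j=2$ and $\beta_j=\beta$, with $3\beta^2\le1$. Self-similar blow-up occurs if and only if $\beta<-\sqrt2\,\omega_*(\frac14)=-0.313\ldots$

(b) Take $(m,n)=(2,1)$, $\alpha_1=1$ and $\beta_1=-\frac12$. Since $\omega_*(\frac12)=0.455\ldots$, there is a blow-up solution which is continuous at the vertex and obeys the Kirchhoff law for $u_{xx}$.

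(c) On the line, consider the unitary point interaction
$$u(0-)=\alpha u(0+),\qquad u_x(0-)=-u_x(0+),\qquad u_{xx}(0-)=\alpha^{-1}u_{xx}(0+).$$
Here $\omega=\sqrt r>r>\omega_*(r)$, and there is blow-up for every $\alpha\ge3$.
\end{remark}

Our main result concerns the stability of the singularity. From now on, $L^2$ solutions are those of Proposition \ref{lwp}. Every solution in $C_tH^1(\G)$ is of this kind.

\begin{theorem}\label{thm2}
Let $m=1$, $n\ge1$, and let $\beta_1,\dots,\beta_n<0$ satisfy $\sum\beta_j^2\le1$. There is $\alpha_0$ such that, if $\min_j\alpha_j\ge\alpha_0$, the conditions \eqref{type1} admit a profile $U$ and constants $\delta_0,\gamma,c>0$ with the following property. If $\|u_0-U\|_{L^2}<\delta_0$, then the solution with data $u_0$ has a finite lifespan $T$, and
$$\big\|\lambda(t)^2u(\lambda(t)\,\cdot\,,t)-U\big\|_{L^2(\G)}\le c\,(T-t)^\gamma,\qquad 0\le t<T,$$
with $\lambda(t)$ as in \eqref{ss}.
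\end{theorem}

The blow-up also persists when the vertex conditions are perturbed. This allows us to treat all star graphs with edges of both orientations.

\begin{corollary}\label{cor1}
Let $m,n\ge1$ and $1\le d\le m+n-1$. Among the dissipative conditions with $\dim Y=d$ there is a nonempty open set $\mathcal O$ with the following property. For each condition in $\mathcal O$, all data in some open ball of $L^2(\G)$ have a finite lifespan $T$, and $\|u(t)\|_{L^2}\asymp(T-t)^{-1/2}$.

If $m=n$, then $\mathcal O$ contains unitary conditions. On the $\mathcal Y$-junction the cases $d=1$ and $d=2$ give open sets of parameters, with $3\beta_j^2<1$, in the two families of \cite[Corollaries 1.1 and 1.2]{Cav}.
\end{corollary}

\begin{corollary}\label{cor2}
For each condition in Theorem \ref{thm2} or Corollary \ref{cor1}, and each $k\ge0$, there are smooth data with compact support away from the vertex, arbitrarily small in $H^k(\G)\cap L^1(\G)$, whose solutions blow up in finite time.
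\end{corollary}

\begin{remark}
The mechanism is the following. A negative value at the vertex creates on the outgoing edges a boundary layer with slope of size $|u|^{3/2}$. If $\beta_j<0$, this slope reaches the incoming edge with the opposite sign. There $u_t\approx-uu_x$, so the value at the vertex obeys $\frac d{dt}|u|\sim|u|^{5/2}$. The sign is essential for our proof, and we do not settle global existence when all $\beta_j\ge0$ and $r\ne1$. Likewise, Theorem \ref{thm1}(ii) excludes only self-similar blow-up.
\end{remark}

The equation for the profile is a form of the Painlev\'e XXXIV equation \cite{FA}. On the outgoing edges we solve it by a Laplace transform, as in the theory of Borel summation \cite{Costin}. The transformed equation preserves positivity, and this gives explicit inequalities for the traces at the vertex. On the incoming edges we use a shooting argument in the spirit of Hastings and McLeod \cite{HM}. The same inequalities then exclude unstable eigenvalues. The passage from spectral to nonlinear stability in similarity variables follows a familiar scheme; see for instance \cite{Donninger}.

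\subsection{Organization of this paper}
Section \ref{s2} fixes the notation and the function spaces. Section \ref{s3} contains the linear estimates and the local theory. In Section \ref{s4} we study the profile equation on each half-line. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s5} and \ref{s6}, and the corollaries in Section \ref{s7}.

\section{Preliminaries}\label{s2}

\subsection{Notations}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the product of $L^2$ in space, $\langle x\rangle=1+|x|$, and $\mathcal F_t$ for the Fourier transform in time. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. We fix $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$.

\subsection{Function spaces}
Let $X^b$ be the Bourgain space on $\R^2$ with norm $\|\langle\tau-\xi^3\rangle^b\hat w\|_{L^2_{\xi,\tau}}$. We recall from \cite{KPV} that $X^{3/5}\subset C_b(\R;L^2)$ and that, for some $\epsilon>0$ and all $T\le1$,
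\begin{align}
\Big\|\chi(\tfrac t2)\Big(e^{-t\partial_x^3}f+\int_0^te^{-(t-t')\partial_x^3}F(t')\,dt'\Big)\Big\|_{X^{3/5}}&\lesssim\|f\|+\|F\|_{X^{-2/5}},\label{duh}\\
\|1_{[0,T]}(t)\,\partial_x(w\tilde w)\|_{X^{-2/5}}&\lesssim T^\epsilon\|w\|_{X^{3/5}}\|\tilde w\|_{X^{3/5}}.\label{kpv}
\end{align}
The second estimate is the bilinear estimate in $X^{-1/4}$ followed by localization in time. For $j=0,1$ one has $\int\xi^{2j}\langle\tau-\xi^3\rangle^{-6/5}d\xi\lesssim\langle\tau\rangle^{2(j-1)/3}$. Hence the Cauchy--Schwarz inequality gives
\begin{equation}\label{trace}
\big\|\langle\tau\rangle^{(1-j)/3}\sup_x|\partial_x^j\mathcal F_tw(x,\tau)|\big\|_{L^2_\tau}\lesssim\|w\|_{X^{3/5}},\qquad j=0,1.
\end{equation}
In particular $w_x\in L^\infty_xL^2_t$.

Fix $R\ge1$. Let $\mathcal X_T$ be the space of functions on $\G\times[0,T]$ which on each edge have the form $w+z$, where $w\in X^{3/5}$, and $z\in C([0,T];L^2)\cap L^2(0,T;H^1)$ vanishes for $|x|\ge R$. Let $\mathcal N_T$ consist of the $F$ which on each edge are restrictions of an element of $X^{-2/5}\cap L^{5/4}(\R;L^2(-1,1))$ supported in $0\le t\le T$. Both spaces carry the infimum norms.

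\begin{lemma}\label{bil}
There is $\epsilon>0$ such that $\|\partial_x(uv)\|_{\mathcal N_T}\lesssim T^\epsilon\|u\|_{\mathcal X_T}\|v\|_{\mathcal X_T}$ for $T\le1$.
\end{lemma}

\begin{proof}
Write $u=w+z$ and $v=\tilde w+\tilde z$. On $|x|\le R$ all four functions belong to $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^4_tL^\infty_x$. So the derivative of each product is bounded there in $L^{4/3}_tL^2_x$, and hence in $L_t^{5/4}L^2_x$ with a factor $T^{1/20}$. For $\partial_x(w\tilde w)$ we use \eqref{kpv} in addition. The other three terms are supported in $|x|\le R$. We extend them by zero and use the Sobolev embedding $L^{5/4}_tL^2_x\subset X^{-3/10}$.
\end{proof}

\section{The linear version and the local theory}\label{s3}

We need a version of the local theory of \cite{Cav,CM} which includes the dependence on $(Y,K)$. We give a short proof, using a Laplace transform in time as in \cite{BSZ}. Consider
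\begin{equation}\label{lin}
u_t+u_{xxx}=F,\qquad u(0)=u_0,
\end{equation}
where $F\in L^1_tL^2_x$ near the vertex. If $u\in C([0,T];L^2(\G))$ solves \eqref{lin} in distributions on each edge, then the averages $\int\psi(t)u(t)\,dt$, $\psi\in C_c^\infty(0,T)$, are of class $H^3$ near the vertex. We say that $u$ satisfies \eqref{vc} if all these averages do. When $F\in L^1(0,T;L^2(\G))$, mollification in time and integration by parts give
\begin{equation}\label{linenergy}
\|u(t)\|^2\le\|u_0\|^2+2\int_0^t\langle F,u\rangle\,dt'.
\end{equation}
In particular, solutions of \eqref{lin}, \eqref{vc} are unique.

\begin{lemma}\label{linear}
For $T\le1$, $u_0\in L^2(\G)$ and $F\in\mathcal N_T$, the problem \eqref{lin}, \eqref{vc} has a solution with $\|u\|_{\mathcal X_T}\lesssim\|u_0\|+\|F\|_{\mathcal N_T}$. The solution operator depends continuously on $(Y,K)$ in operator norm.
\end{lemma}

\begin{proof}
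On each edge extend $u_0$ and $F$ to the line, and let $w$ be the function estimated in \eqref{duh}. Then $G=w_t+w_{xxx}$ is controlled in $L^{5/4}(\R;L^2(-1,1))$, hence in $H^{-1/3}(\R;L^2(-1,1))$. The function $W=\mathcal F_tw$ solves $W_{xxx}=\mathcal F_tG-i\tau W$. We multiply by $\chi(\langle\tau\rangle^{1/3}x)$ and integrate over $x>0$ to get
$$|W_{xx}(0,\tau)|\lesssim\langle\tau\rangle^{2/3}\sup_x|W(x,\tau)|+\|\mathcal F_tG(\cdot,\tau)\|_{L^2(0,1)}.$$
Together with \eqref{trace}, this bounds $\partial_x^jw(0,\cdot)$ in $H^{(1-j)/3}(\R)$ for $j=0,1,2$.

Write \eqref{vc} as $\Gamma_ju=0$, $j=0,1,2$, where, with orthogonal projections and at $x=0$,
$$\Gamma_0u=P_{Y^\perp}u,\qquad \Gamma_1u=u_x^--Ku_x^+,\qquad \Gamma_2u=P_Y(-u_{xx}^-,u_{xx}^+).$$
Since $|1-j|/3<\frac12$, the truncations $g_j=1_{(0,T)}\Gamma_jw$ are bounded in $H^{(1-j)/3}(\R)$, uniformly in $T$. As they are supported in $[0,1]$,
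\begin{equation}\label{gj}
\int|\tau|^{2(1-j)/3}|\hat g_j(\tau)|^2d\tau\lesssim\|u_0\|^2+\|F\|_{\mathcal N_T}^2.
\end{equation}

The solutions of $f+f'''=0$ in $L^2(\G)$ are spanned by $e^{-x}$ on the outgoing edges and by $\exp(e^{\pm i\pi/3}x)$ on the incoming ones. They form a space of dimension $2m+n$. On this space $(\Gamma_0,\Gamma_1,\Gamma_2)$ is injective, because \eqref{vc} implies $\re\langle f''',f\rangle\ge0$. Its target $Y^\perp\times\R^m\times Y$ has the same dimension. Let $(g_j)\mapsto\sum_jE_j(x)g_j$ be the inverse, and put
$$v(x,t)=\frac1{2\pi}\sum_{j=0}^2\int e^{i\tau t}k^{-j}E_j(kx)\hat g_j(\tau)\,d\tau,\qquad k=(i\tau)^{1/3},\quad|\arg k|\le\frac\pi6.$$
If $g_j\in C_c^\infty(0,T)$, then $v_t+v_{xxx}=0$ and $\Gamma_jv=g_j$. Moreover $v=0$ for $t\le0$, because $E_j(kx)$ is bounded and holomorphic for $\re(i\tau)>0$.

After the substitution $\tau=\pm\xi^3$, each component of $v$ is a sum of terms
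$$\int_0^\infty e^{\pm i\xi^3t+\zeta\xi x}f(\xi)\,d\xi,$$
with $\|f\|^2$ controlled by the integrals in \eqref{gj}. Either $\zeta=\pm i$, or $\re(\zeta x)=-\frac{\sqrt3}2|x|$ on the edge. In the first case the term is a free Airy wave, and \eqref{duh} applies. In the second case it belongs to $C_tL^2_x$, since the Laplace transform is bounded on $L^2(\R^+)$. Its derivative belongs to $L^\infty_xL^2_t$, by Plancherel's theorem in $t$. All its derivatives belong to $L^\infty_tL^2(|x|>\frac12)$. Splitting it with $\chi(x)$ and $1-\chi(x)$, we bound it in $\mathcal X_T$.

By density the construction extends to general $g_j$, and $u=w-v$ is the solution. The pair $(Y,K)$ enters only through the coefficients of $\Gamma_j$ and $E_j$, which depend continuously on it.
\end{proof}

A \emph{solution} of \eqref{kdv}, \eqref{vc} is a function in $C_tL^2(\G)$ with the following property. Each compact time interval splits into finitely many intervals on which, after a translation in time, it belongs to $\mathcal X_T$ for some $R$ and solves \eqref{lin}, \eqref{vc} with $F=-uu_x$. This class is scale invariant. If $u\in C_tH^1(\G)$ solves the equation and \eqref{vc}, then $uu_x\in L^\infty_tL^2_x$. So $u$ belongs to this class, by Lemma \ref{linear} and linear uniqueness.

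\begin{proposition}\label{lwp}
Every $u_0\in L^2(\G)$ generates a unique maximal solution $\Phi_t(u_0)$. If it exists on $[0,t_*]$, then the flow is a real analytic map from a ball around $u_0$ into $C([0,t_*];L^2(\G))$. Its derivative solves $v_t+v_{xxx}=-(uv)_x$ and \eqref{vc}, with bounds in $\mathcal X_T$ on each interval of a partition. The flows of nearby dissipative conditions are defined on the same ball, and converge to $\Phi_t$ uniformly on this ball and on $[0,t_*]$ as the conditions converge to $(Y,K)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{bil} and \ref{linear}, the problem is a fixed point equation in $\mathcal X_T$ for a quadratic map, which is a contraction when $T^\epsilon\|u_0\|$ is small. The same estimates give uniqueness for every $R$. The map is affine in $u_0$ and depends continuously on $(Y,K)$, uniformly on bounded sets. All the assertions follow for short times, and then on $[0,t_*]$ after finitely many iterations.
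\end{proof}

\section{The profile equation on half-lines}\label{s4}

We write $U=-6q$. Then \eqref{ss} solves \eqref{kdv} if and only if
\begin{equation}\label{ode}
q'''-6qq'+yq'+2q=0.
\end{equation}
Throughout, we set $Z=2q+yq'$.

\subsection{The outgoing edges}

\begin{lemma}\label{out}
For each $h>0$, equation \eqref{ode} has a positive decreasing solution $q=q_h$ on $[0,\infty)$ with $q(0)=h$ and $|q^{(j)}(y)|\le c_j\langle y\rangle^{-2-j}$ for all $j$. The constants are uniform for bounded $h$. The numbers $p=-q'(0)$ and $q''(0)$ are continuous in $h$, and
\begin{gather}
3h^2\le q''(0)\le3h^2+\tfrac32h,\qquad 2h^3\le p^2\le2h^3+3h^2,\qquad p\ge\tfrac23h,\label{o1}\\
hq''(0)\ge\tfrac98p^2,\qquad \|Z\|^2\le2p^2,\label{o2}\\
\frac p{\sqrt{2h^3}}\le\frac{q''(0)}{3h^2}.\label{o3}
\end{gather}
\end{lemma}

\begin{proof}
For $0<\theta\le1$ consider, on $k\ge0$, the problem
$$\varphi'=k^2(\mathcal B\varphi-\varphi),\quad\varphi(0)=\theta,\qquad \mathcal B\varphi(k)=6\int_0^1s(1-s)\varphi(sk)\varphi((1-s)k)\,ds.$$
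Its integral form is
$$\varphi(k)=\theta e^{-k^3/3}+\int_0^kl^2e^{(l^3-k^3)/3}\mathcal B\varphi(l)\,dl.$$
The iterates starting from $0$ increase and stay below $\theta$. Their limit is a smooth solution $0<\varphi_\theta\le\theta$, strictly increasing in $\theta$. By Gronwall's inequality it is unique, and continuous in $\theta$ locally uniformly in $k$. In particular $\varphi_1\equiv1$.

Let $\theta<1$. The function $\psi=\varphi-\mathcal B\varphi$ is positive at $0$. As long as it is positive, $\varphi$ and $\mathcal B\varphi$ decrease, so $\psi'\ge\varphi'=-k^2\psi$. Hence $\psi>0$ and $\varphi'\le0$ everywhere.

Next choose $0<a<1-\sqrt\theta$ with $\sqrt\theta<e^{-a}$, and let $\bar\varphi=\sqrt\theta\,e^{-ak}$. Then $\mathcal B\bar\varphi=\sqrt\theta\,\bar\varphi$, and $\varphi<\bar\varphi$ on $[0,1]$. At a first point of contact $k>1$ we would have $\varphi'\le k^2(\sqrt\theta-1)\bar\varphi<\bar\varphi'$, which is impossible. So $\varphi$ decays exponentially, and we can define
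$$q(y)=2\int_0^\infty k\varphi(k)e^{-ky}dk.$$
The bounds on $q^{(j)}$ are immediate. Moreover
$$q'''-3(q^2)'=2\int_0^\infty k^4(\mathcal B\varphi-\varphi)e^{-ky}dk,\qquad Z=-2\int_0^\infty k^2\varphi'e^{-ky}dk,$$
so \eqref{ode} holds. By dominated and monotone convergence, $\theta\mapsto h=q(0)$ is a homeomorphism from $(0,1)$ onto $(0,\infty)$, and $p$, $q''(0)$ are continuous.

Equation \eqref{ode} gives $(q''-3q^2+yq)'=-q$ and $(qq''-\frac12q'^2-2q^3+\frac12yq^2)'=-\frac32q^2$. Integrating over $(0,\infty)$, we find
\begin{equation}\label{ids}
q''(0)=3h^2+\int q,\qquad p^2=2h^3+2h\int q-3\int q^2.
\end{equation}
Both $q$ and $Z$ are Laplace transforms of nonnegative functions. Any such transform $g$ satisfies $\int g^2\le\frac12g(0)\int g$, because $\frac1{k+l}\le\frac14(\frac1k+\frac1l)$. Hence $p^2\ge2h^3+\frac12h\int q$. Since $Z(0)=2h$ and $\int Z=\int q$, we also get $\|Z\|^2\le h\int q\le2p^2$. The Cauchy--Schwarz inequality gives $Z'(0)^2\le Z(0)Z''(0)$, that is, $9p^2\le8hq''(0)$. This proves \eqref{o2}.

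The function $e^{k^3/3}\varphi$ is increasing. By Chebyshev's integral inequality,
$$\frac h{\int q}=\frac{\int k\varphi}{\int\varphi}\ge\frac{\int ke^{-k^3/3}}{\int e^{-k^3/3}}=3^{1/3}\,\frac{\Gamma(2/3)}{\Gamma(1/3)}=0.729\ldots$$
So $\int q\le\frac32h$. Now \eqref{o1} follows from \eqref{ids} and from the Cauchy--Schwarz inequality $h^2\le p\int q$.

Finally, $(q''-3q^2)'=-Z\le0$. Hence $q''\ge3q^2$ and $q'^2\ge2q^3$ on $[0,\infty)$, which gives $\int q\le\sqrt{2h}$. Denote the left and right sides of \eqref{o3} by $x$ and $t$. Jensen's inequality gives $q\ge he^{-py/h}$, so
$$\int q^2\ge\frac{h^3}{2p}\ge\frac h{4x}\int q.$$
By \eqref{ids} we have $t>1$ and $x^2-1\le(t-1)(3-\frac9{8x})$. If $x>t$, this implies $x+\frac9{8x}<2$, which is false for every $x>0$.
\end{proof}

\subsection{The incoming edges}
On an incoming edge we put $Q(\xi)=q(-\xi)$, $\xi\ge0$. Given $A>0$, $B\in\R$ and $C>0$, we study
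\begin{equation}\label{Q}
Q'''=(6Q+\xi)Q'+2Q,\qquad (Q,Q',Q'')(0)=(A,-B,C).
\end{equation}
If $B>0$, let $[0,\xi_0)$ be the largest interval on which $Q>0$ and $Q'<0$. There $Q\le A$, so \eqref{Q} can be read as a linear equation with locally bounded coefficients. Thus $Q$ extends beyond $\xi_0$ if $\xi_0<\infty$. There are four possibilities. We call $Q$
\begin{itemize}
\item \emph{turning} if $B\le0$, or if $\xi_0<\infty$ and $Q(\xi_0)>0=Q'(\xi_0)$;
\item \emph{crossing} if $\xi_0<\infty$ and $Q(\xi_0)=0>Q'(\xi_0)$;
\item \emph{tangent} if $\xi_0<\infty$ and $Q(\xi_0)=Q'(\xi_0)=0$;
\item \emph{global} if $\xi_0=\infty$.
\end{itemize}

\begin{lemma}\label{in}
The following statements hold.
\begin{enumerate}
\item[(a)] If $B>0$ and $Q$ is not crossing, then $Q''>0$ on $[0,\xi_0)$ and $B^2\le\frac9{64}+3C^2/A$.
\item[(b)] The turning data and the crossing data form open sets. A turning solution does not belong to $L^2(\R^+)$.
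\item[(c)] A global solution satisfies $|Q^{(j)}(\xi)|\le c_j\langle\xi\rangle^{-2-j}$ for all $j$.
\item[(d)] If $Q$ is not turning, then $AC<2A^3+\frac12B^2$. If it is tangent or global, then $AC+\frac{A^3}{2B}\le2A^3+\frac12B^2$.
\item[(e)] If $Q$ is tangent, then $A^3<B^2$ and $AC<\frac53B^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the quantities
$$P=Q''-3Q^2-\xi Q,\qquad V=\xi P-Q',\qquad M=QQ''-\tfrac12Q'^2-2Q^3-\tfrac12\xi Q^2.$$
By \eqref{Q} they satisfy
\begin{equation}\label{PVM}
P'=Q,\qquad V'=-3Q^2,\qquad M'=\tfrac32Q^2.
\end{equation}

(a) Write $Q'''=(6Q+\xi)G$ with $G=Q'+\frac{2Q}{6Q+\xi}$. On $[0,\xi_0)$,
$$G'=Q''+\frac{2(\xi Q'-Q)}{(6Q+\xi)^2}<Q''.$$
At a first zero of $Q''$ in $[0,\xi_0)$ we would have $G\le0$. From that point on, $G$ and $Q''$ would both be negative and decreasing, and $Q$ would be crossing. Thus $Q''>0$, and $|Q'|$ decreases to $0$ as $\xi\to\xi_0$.

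As long as $|Q'|\ge\frac38$ we have $Q'''\le\frac23QQ'$, and therefore $Q''\le C-\frac A3(A-Q)$. Multiplying by $2|Q'|$ and integrating, we get
$$B^2-\frac9{64}\le2\int_0^\infty\Big(C-\frac{Az}3\Big)_+dz=\frac{3C^2}A.$$

(b) Crossing is clearly an open condition. If $Q$ is turning and $B>0$, then $Q''(\xi_0)\ge0$ and $Q'''(\xi_0)>0$. By (a) this forces $Q''(\xi_0)>0$. If $B=0$, then $Q''(0)>0$. In both cases $Q'$ changes sign at a point where $Q>0$, so turning is also open. Once $Q>0$, $Q'\ge0$ and $Q''>0$, all three increase as long as the solution exists.

(c) Since $Q''>0$ is integrable, the increasing function $P\le Q''$ is bounded above. So $Q$ and $Q^2$ are integrable, and $V$ is bounded. It follows that $P=O(\xi^{-1})$ and $\int_\xi^\infty Q=O(\xi^{-1})$. Monotonicity and convexity give $Q=O(\xi^{-2})$ and $Q'=O(\xi^{-3})$. Also $Q''$ is bounded, so all derivatives grow at most polynomially.

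For $j\ge2$ we differentiate \eqref{Q} and use induction to see that $w=Q^{(j)}$ solves $w''-(6Q+\xi)w=O(\xi^{-1-j})$. For large $\xi$ the maximum principle gives $|w|\le c\,\xi^{-2-j}+\varepsilon e^\xi$ for every $\varepsilon>0$, with $c$ independent of $\varepsilon$.

(d) If $Q$ is not turning, the limit of $M$ at $\xi_0$ is nonpositive. Hence
$$2A^3+\tfrac12B^2-AC=-M(0)\ge\frac32\int_0^{\xi_0}Q^2.$$
In the tangent and global cases convexity gives $Q\ge A-B\xi$, so $\int_0^{\xi_0}Q^2\ge A^3/(3B)$.

(e) By uniqueness for \eqref{Q} we have $Q''(\xi_0)>0$. So $V(\xi_0)>0$ and $B=V(0)>3\int_0^{\xi_0}Q^2\ge A^3/B$.

The quantity $M+\frac12V$ is constant, and it is positive at $\xi_0$. With $p=-Q'$ and $t=1+\xi/(2Q)\ge1$, this reads
\begin{equation}\label{first}
2t^2Q^3<tQQ''-\tfrac12p^2+\tfrac12p\qquad\text{on }[0,\xi_0).
\end{equation}
Let $N=3QQ''-5p^2$. Since $QQ''/p^2\to\frac12$ as $\xi\to\xi_0$, we have $N<0$ near $\xi_0$. It suffices to show that $N'>0$ at every zero of $N$ in $[0,\xi_0)$, for then $N(0)<0$. At such a zero, \eqref{Q} and \eqref{first} give
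$$QN'=\tfrac{35}3p^3-6Q^3\big((t+2)p-1\big),\qquad 6t^2Q^3<\big(5t-\tfrac32\big)p^2+\tfrac32p.$$
If $(t+2)p\le1$, then $N'>0$. Otherwise
$$\frac{t^2QN'}p>\Big(\frac{20}3t^2-\frac{17}2t+3\Big)p^2+\Big(\frac72t-\frac92\Big)p+\frac32\ge\frac76p^2-p+\frac32>0.\qedhere$$
\end{proof}

\subsection{The linearized operator}
The linearization of \eqref{ode} at $q$ is
$$\HH\eta=\eta'''-6(q\eta)'+y\eta'+2\eta=\eta'''+\big((y-6q)\eta\big)'+\eta.$$
Differentiating \eqref{ss} with respect to $T$ shows that $\HH Z=-3Z$.

\begin{lemma}\label{en}
Let $q$ be real and smooth on $\R^\pm$, with $q$ and $q'$ bounded. Let $\mu\in\mathbb C$, and let $\eta,g\in L^2(\R^\pm)$ satisfy $(\mu+\HH)\eta=g$ and $\eta(0)=0$. Then $\eta,\eta',\eta''$ grow at most polynomially. For $w=1$, and also for $w=e^{y/2}$ on $\R^-$,
\begin{multline}\label{energy}
\pm\frac12|\eta'(0)|^2+\frac32\int w'|\eta'|^2\\
+\int\Big[\Big(\re\mu+\frac32-3q'\Big)w+\Big(3q-\frac y2\Big)w'-\frac12w'''\Big]|\eta|^2=\re\int wg\bar\eta.
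\end{multline}
\end{lemma}

\begin{proof}
Let $L$ be large, and let $I\subset\{L\le|y|\le2L\}$ be an interval of length comparable to $L^{-1/2}$. After $I$ is rescaled to unit length, the equation has bounded coefficients. Interpolation then bounds the rescaled $H^3$ norm of $\eta$ by the $L^2$ norms of $\eta$ and $g$. This gives the polynomial bounds, and also
$$\frac1L\int_{L\le|y|\le2L}|\eta'|^2\lesssim\int_{L\le|y|\le2L}\big(|\eta|^2+|g|^2\big)\longrightarrow0.$$
Integration by parts proves \eqref{energy} for the weight $w(y)\chi(y/2L)$, and we let $L\to\infty$.
\end{proof}

On $\R^+$, if $q'\le0$ and $\re\mu\ge0$, we obtain $\frac12|\eta'(0)|^2+\frac32\|\eta\|^2\le\|g\|\|\eta\|$. Therefore
\begin{equation}\label{res}
\|\eta\|\le\tfrac23\|g\|,\qquad|\eta'(0)|^2\le\tfrac13\|g\|^2.
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{s5}

The proof has four steps. The first three give part (i).

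\textbf{Step 1. Reduction to one parameter.}
Given $A>0$, we place $q_{h_j}$, with $h_j=A/\alpha_j$, on the $j$th outgoing edge, and write $p_j=-q_{h_j}'(0)$. On every incoming edge we place the solution of \eqref{Q} with
$$B=-\sum_j\beta_jp_j,\qquad C=\frac1m\sum_j\frac{q_{h_j}''(0)}{\alpha_j}>0.$$
These data are continuous in $A$, and \eqref{type1} holds. By Lemmas \ref{out} and \ref{in}(c), we obtain a profile whenever $Q$ is global. From \eqref{o1} and \eqref{o2},
\begin{equation}\label{curve}
B^2\le\frac\nu m\sum_jp_j^2,\qquad AC\ge\frac9{8m}\sum_jp_j^2,\qquad \frac49\rho A^2\le\frac1m\sum_jp_j^2\le2rA^3+3\rho A^2.
\end{equation}

\textbf{Step 2. The solution is never tangent.}
If $\nu\le\frac23$, then \eqref{curve} gives $AC\ge\frac{27}{16}B^2\ge\frac53B^2$. By Lemma \ref{in}(e), $Q$ is not tangent.

Now let $\nu\le1$ and $r+3\rho\le\frac12$, and suppose that $Q$ is tangent. Then $AC\ge\frac98B^2$ and $A^3<B^2$. Lemma \ref{in}(d) gives
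$$\frac{A^3}{2B}\le2A^3-\frac58B^2<\frac{11}8A^3.$$
Hence $B>\frac4{11}$ and $B^{-2/3}<2$. By \eqref{curve},
$$B^2\le2rA^3+3\rho A^2<(2r+3\rho B^{-2/3})B^2<(2r+6\rho)B^2\le B^2,$$
a contradiction.

\textbf{Step 3. Small and large amplitudes.}
By \eqref{curve}, $AC-\frac12B^2\ge\frac5{18}\rho A^2$. For small $A$ this exceeds $2A^3$, so $Q$ is turning by Lemma \ref{in}(d).

For large $A$ write $Q(\xi)=A\tilde Q(A^{1/2}\xi)$. By \eqref{o1}, the Cauchy data of $\tilde Q$ converge to $(1,-\sqrt2\,\omega,3r)$ as $A\to\infty$, and its equation converges to $\tilde Q'''=6\tilde Q\tilde Q'$. The limiting solution satisfies $\tilde Q''=3(\tilde Q^2-\sigma^2)$ and
$$\tilde Q'^2=2(\tilde Q-\sigma)^2(\tilde Q+2\sigma)+2\big(\omega^2-\omega_*(r)^2\big).$$
As $\omega>\omega_*(r)$, it decreases to zero with slope bounded away from zero. So $Q$ is crossing for large $A$.

The turning and the crossing values of $A$ form disjoint nonempty open subsets of $(0,\infty)$. Some $A$ belongs to neither. By Step 2 the corresponding solution is global, and (i) is proved.

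\textbf{Step 4. Proof of part (ii).}
Let $\alpha_j=\alpha$, and let $0\neq U=-6q\in H^3(\G)$ define a solution \eqref{ss}. We must show that $\omega>\omega_*(r)$. The norm $\|u(t)\|$ increases and $r<1$. So \eqref{mass} gives $A:=q_1^-(0)>0$.

Let $h=A/\alpha$. On an outgoing edge, $\eta=q_j^+-q_h$ vanishes at $0$ and solves $\HH\eta=6\eta\eta'$, where $\HH$ is the linearization at $q_h$. Since $\int\eta^2\eta'=0$ and $q_h'<0$, identity \eqref{energy} gives $\eta=0$.

Denote again by $x\le t$ the two sides of \eqref{o3}. By \eqref{type1}, all the incoming edges have $B=\omega x\sqrt{2A^3}$. The mean of their second derivatives at $0$ is $3rtA^2$. We choose an incoming edge with $C=3\tilde rA^2$ and $\tilde r\ge rt$. On this edge $Q\in L^2$, so $Q$ is not turning. Thus $B>0$ and $AC<2A^3+\frac12B^2$. Since $\nu\le\frac23$, we also have $AC\ge\frac32B^2$, as in Step 2. It follows that $\tilde r<1$.

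Put $\tilde\sigma=\sqrt{1-\tilde r}$. On $[0,\xi_0)$ the function $Q$ decreases from $A$ to $0$. The first identity in \eqref{PVM} gives $Q''\ge3(Q^2-\tilde\sigma^2A^2)$ there. We multiply by $2|Q'|$ and integrate up to the point where $Q=\tilde\sigma A$:
$$B^2>6\int_{\tilde\sigma A}^A(z^2-\tilde\sigma^2A^2)\,dz=2A^3\omega_*(\tilde r)^2.$$
The quotient $\omega_*(r)/r=\sqrt{1+2\sigma}/(1+\sigma)$ increases with $r$. Hence
$$\omega x>\omega_*(\tilde r)\ge t\,\omega_*(r)\ge x\,\omega_*(r),$$
which completes the proof. \qed

\section{Proof of Theorem \ref{thm2}}\label{s6}

We write $\underline\alpha=\min_j\alpha_j$. In Steps 1 and 2 the implicit constants depend only on $\beta_1,\dots,\beta_n$.

\textbf{Step 1. A profile with small slope.}
For large $\underline\alpha$ we have $r+3\rho\le\frac12$. So Steps 1 and 2 of Section \ref{s5} apply, and $Q$ is turning for small $A$. Now $B=\sum|\beta_j|p_j$ tends to $0$ as $A\to0$ and to infinity as $A\to\infty$. Let $A_1$ be the first value at which $B=\frac25$.

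For $A\le A_1$, \eqref{o1} gives $h_j\lesssim1$ for all $j$, and hence $C\lesssim1$. If in addition $B\ge\frac14$, then $\max_jh_j\gtrsim1$, so $A\gtrsim\underline\alpha$. Thus, for large $\underline\alpha$, we have $3C^2/A<\frac4{25}-\frac9{64}$ at $A=A_1$. By Lemma \ref{in}(a), $Q$ is crossing for $A=A_1$.

Consequently $Q$ is global for some $A\in(0,A_1)$. Since $AC\ge\frac98B^2$, Lemma \ref{in}(d) gives $B\ge\frac14$. As $Q$ is convex, the resulting profile $U=-6q$ satisfies
\begin{equation}\label{good}
0<(q^-)'\le B<\tfrac25,\qquad (q_j^+)'<0,\qquad h_j\lesssim1,\qquad A\gtrsim\underline\alpha.
\end{equation}
In particular $\frac32-3q'\ge\frac3{10}$ on all of $\G$. Note also that $Z$ satisfies \eqref{type1}, because $Z^{(j)}(0)=(j+2)q^{(j)}(0)$.

\textbf{Step 2. An overdetermined problem has no solution.}
We claim that, for large $\underline\alpha$, there are no $\mu$ with $\re\mu\ge0$ and $\eta\in L^2(\G)$ such that
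\begin{equation}\label{over}
(\mu+\HH)\eta=Z,\qquad\eta(0)=0,\qquad\eta\text{ satisfies \eqref{type1}}.
\end{equation}
Suppose that such $\mu$ and $\eta$ exist along a sequence with $\underline\alpha\to\infty$. Then $A\to\infty$. Let $d_1$ and $d_2$ be the first and second derivatives of $\eta^-$ at $0$.

\emph{The outgoing edges.} By \eqref{res} and \eqref{o2}, $|(\eta_j^+)'(0)|\le\sqrt{2/3}\,p_j$. Therefore
\begin{equation}\label{gap}
|d_1|\le\sqrt{\tfrac23}\,B\le\sqrt{\tfrac8{75}}<\tfrac13.
\end{equation}
We also claim that
\begin{equation}\label{high}
|d_1|\lesssim\langle\mu\rangle^{-2/3},\qquad|d_2|\lesssim\langle\mu\rangle^{-1/3}.
\end{equation}
By \eqref{type1} it suffices to prove the same bounds on each outgoing edge, and we drop the index of the edge. For $|\mu|\le1$ they follow from $\|\eta\|\lesssim1$ and the equation on $(0,1)$. For $|\mu|\ge1$ let $k=\mu^{1/3}$, with $|\arg k|\le\frac\pi6$, and put
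$$\tilde\eta=\mu^{-1}\big(Z-Z(0)e^{-ky}\big).$$
Then $\tilde\eta(0)=0$. Since $\HH Z=-3Z$ and $(\mu+\partial_y^3)e^{-ky}=0$, we have $\|(\mu+\HH)\tilde\eta-Z\|\lesssim|k|^{-5/2}$. Applying \eqref{res} to $\eta-\tilde\eta$, we obtain
$$\|\eta\|\lesssim|k|^{-5/2},\qquad|\eta'(0)|\lesssim|k|^{-2}.$$
Let $\zeta$ be a cube root of $\mu$ with $\re\zeta\le-\frac12|k|$. Multiplying the equation by $e^{\zeta y}$ and integrating, we get
$$\zeta\eta'(0)-\eta''(0)=\int_0^\infty e^{\zeta y}\Big(Z+\big(\zeta(y-6q)-1\big)\eta\Big)dy=O(|k|^{-1}).$$
This proves \eqref{high}.

\emph{The incoming edge.} Here $q>0$, $|q-A|\le|y|$ and $|Z-2A|\le2|y|$, by \eqref{good}. We use \eqref{energy} with $w=e^{y/2}$. The bracket in that identity is at least $(\frac3{10}-\frac1{16})w$. Hence
$$\int_{-\infty}^0e^{y/2}\big(|\eta|^2+|\eta'|^2\big)\lesssim|d_1|^2+\int_{-\infty}^0e^{y/2}Z^2\lesssim A^2.$$
Since $\eta(0)=0$, it follows that
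\begin{equation}\label{point}
|\eta(y)|\lesssim A|y|^{1/2}e^{|y|/4}.
\end{equation}

Now let $\zeta$ be a root of $\zeta^3-6A\zeta=\mu$ with the largest real part. The three roots have sum $0$, and their squares have sum $12A$. For $A\ge0$ they can therefore all lie in $\{\re\zeta\le0\}$ only if $A=\mu=0$. By homogeneity and compactness,
$$\re\zeta\asymp|\zeta|\asymp A^{1/2}+|\mu|^{1/3}.$$
We multiply the equation by $e^{\zeta y}$, integrate, and use \eqref{point}:
$$d_2-\zeta d_1=\int_{-\infty}^0e^{\zeta y}\Big(Z+\big(\zeta(y-6(q-A))-1\big)\eta\Big)dy=\frac{2A}\zeta+O\big(A|\zeta|^{-3/2}\big).$$
By \eqref{high}, $\zeta d_2/A\to0$. Consequently
\begin{equation}\label{limit}
\zeta^2d_1/A\longrightarrow-2.
\end{equation}
On the other hand, \eqref{high} gives $|\zeta^2d_1|/A\lesssim\langle\mu\rangle^{-2/3}+A^{-1}$. So $\mu$ stays bounded. Then $\zeta^2/A=6+\mu/(A\zeta)\to6$, and \eqref{limit} gives $d_1\to-\frac13$. This contradicts \eqref{gap}, and the claim is proved.

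\textbf{Step 3. Linear stability.}
From now on the $\alpha_j$ are fixed, and so large that Steps 1 and 2 apply. Let $\bar u$ be the solution \eqref{ss} with $T=\frac13$, so that $\bar u(0)=U$. Put
$$t(s)=\tfrac13(1-e^{-3s}),\qquad\mathcal R_s=D_{e^{-s}}\Phi_{t(s)}.$$
Then $\mathcal R_sU=U$, and scale invariance gives $\mathcal R_s\mathcal R_{s'}=\mathcal R_{s+s'}$ near $U$. By Proposition \ref{lwp}, the derivatives $S(s)=\mathcal R_s'(U)$ form a strongly continuous semigroup on $L^2(\G)$. We have $S(s)\phi=D_{e^{-s}}v(t(s))$, where
$$v_t+v_{xxx}=-(\bar uv)_x,\qquad v(0)=\phi.$$
Hence $(\partial_s+\HH)S(s)\phi=0$ in distributions on each edge, and $S(s)Z=e^{3s}Z$.

On $[0,t(s)]$ we have $\bar u\in L^2_xL^\infty_t$, and $\bar u$, $\bar u_x$ are bounded. So $(\bar uv)_x\in L^2_tL^2_x$ by \eqref{trace} and the definition of $\mathcal X_T$. Also $-\bar u_x\le\frac{12}5(1-3t)^{-1}$, by \eqref{good}. Thus \eqref{linenergy} and an integration by parts give, for $t\le t(s)$,
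$$\|v(t)\|^2\le\|\phi\|^2+\frac{12}5\int_0^t\frac{\|v(t')\|^2}{1-3t'}\,dt'+c_s\int_0^t|v(0,t')|^2dt'.$$
By Gronwall's inequality,
$$\|S(s)\phi\|^2=e^{-3s}\|v(t(s))\|^2\le e^{-3s/5}\|\phi\|^2+c_s'\int_0^{t(s)}|v(0,t)|^2dt.$$
The map $\phi\mapsto v(0,\cdot)\in L^2(0,t(s))$ is compact. Indeed, on $|x|<1$ the function $v$ is bounded in $L^2_tH^1_x$ and $v_t$ in $L^2_tH^{-2}_x$, so the Aubin--Lions lemma applies. Hence the essential norm of $S(s)$ is at most $e^{-3s/10}$, and the semigroup is quasi-compact.

We apply \cite[Theorem V.3.7]{EN} to its complexification. The spectrum of the generator in $\{\re\mu\ge0\}$ consists of finitely many eigenvalues, the associated spectral subspace $\mathcal U$ has finite dimension, and $S(s)$ decays exponentially on the complementary spectral subspace. On $\mathcal U$ the generator acts as $-\HH$. So the elements $\phi$ of $\mathcal U$ are smooth up to the vertex. The corresponding $v$ is then smooth as well, and hence $\phi$ satisfies \eqref{type1}.

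We show that $\mathcal U=\mathbb CZ$. Let $\phi\in\mathcal U$ satisfy $(\mu+\HH)\phi=0$, with $\re\mu\ge0$. If $\phi(0)=0$, we add \eqref{energy}, with $w=1$, over all edges. The boundary terms have a nonnegative sum because $\nu\le1$, so $\phi=0$. As $Y$ has dimension one, every eigenfunction can therefore be normalized by $\phi(0)=Z(0)$. In particular, the eigenspace of $\mu=3$ is $\mathbb CZ$. If $\mu\ne3$, then $\eta=(Z-\phi)/(\mu-3)$ solves \eqref{over}, which is impossible. Finally, if $(3+\HH)\eta=Z$ for some $\eta\in\mathcal U$, we subtract a multiple of $Z$ from $\eta$ and again obtain a solution of \eqref{over}.

We conclude that there is a closed subspace $E$ of the real space $L^2(\G)$ with
\begin{equation}\label{split}
L^2(\G)=\R Z\oplus E,\qquad\|S(s)|_E\|\to0\quad\text{as }s\to\infty.
\end{equation}

\textbf{Step 4. Nonlinear trapping and blow-up.}
This step uses only that $U$ is a profile satisfying \eqref{split}. For later use we carry it out for the flow $\tilde\Phi_t$ of any nearby dissipative condition.

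Let $\Pi$ be the projection on $\R Z$ along $E$. For $\kappa$ near $1$,
$$\Pi(D_\kappa f-U)=\Big(-6\log\kappa+O\big(\log^2\kappa+\|f-U\|\big)\Big)Z,$$
and the left side is continuous in $\kappa$. By the intermediate value theorem there is $c_0\ge1$ such that, for every $f$ close to $U$, some $\kappa$ satisfies
\begin{equation}\label{mod}
D_\kappa f-U\in E,\qquad|\log\kappa|+\|D_\kappa f-U\|\le c_0\|f-U\|.
\end{equation}
Fix $s_*\ge1$ with $\|S(s_*)|_E\|\le1/(4c_0)$, and let $t_*=t(s_*)$. By Proposition \ref{lwp}, if $\delta\in(0,\frac12)$ is small, then
\begin{equation}\label{contract}
\|D_{e^{-s_*}}\tilde\Phi_{t_*}(U+\phi)-U\|\le\frac{\|\phi\|}{2c_0}+\varepsilon\qquad\text{for }\phi\in E,\ \|\phi\|\le\delta.
\end{equation}
Here $\varepsilon=0$ for the original condition, and $\varepsilon\le\delta/(2c_0)$ for all conditions in a neighborhood of it.

Let $\|u_0-U\|<\delta_0:=\delta/c_0$ and $u(t)=\tilde\Phi_t(u_0)$. We construct $t_k$ and $\lambda_k$ such that
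$$D_{\lambda_k}u(t_k)=U+\phi_k,\qquad\phi_k\in E,\qquad\|\phi_k\|\le\delta.$$
We start with $t_0=0$ and obtain $\lambda_0$ from \eqref{mod}. Given $t_k$ and $\lambda_k$, scale invariance shows that $u$ exists up to $t_{k+1}=t_k+\lambda_k^3t_*$, and that
\begin{equation}\label{between}
D_{\lambda_k}u(t_k+\lambda_k^3t')=\tilde\Phi_{t'}(U+\phi_k),\qquad0\le t'\le t_*.
\end{equation}
We apply \eqref{mod} to $f=D_{e^{-s_*}}\tilde\Phi_{t_*}(U+\phi_k)$, obtain $\kappa_k$, and put $\lambda_{k+1}=\kappa_ke^{-s_*}\lambda_k$. By \eqref{contract},
\begin{equation}\label{iter}
|\log\kappa_k|+\|\phi_{k+1}\|\le\tfrac12\|\phi_k\|+c_0\varepsilon\le\delta.
\end{equation}
This closes the induction.

Since $\lambda_{k+1}\le e^{-1/2}\lambda_k$, the times $t_k$ converge to some $T<\infty$. For $t\in[t_k,t_{k+1}]$ we have $T-t\asymp\lambda_k^3$. If $\delta$ and the neighborhood of conditions are small, the right side of \eqref{between} is close to $\bar u(t')$, so its norm is bounded above and below. Therefore
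$$\|u(t)\|\asymp\lambda_k^{-3/2}\asymp(T-t)^{-1/2},$$
and $T$ is the lifespan of $u$.

\textbf{Step 5. Convergence to the profile.}
For the original condition, \eqref{iter} gives $\|\phi_k\|+|\log\kappa_k|\lesssim2^{-k}$. Hence $\lambda_k\asymp e^{-s_*k}$. Since $3t_*=1-e^{-3s_*}$,
$$3(T-t_k)=3t_*\sum_{l\ge k}\lambda_l^3=\lambda_k^3\big(1+O(2^{-k})\big).$$
For $t=t_k+\lambda_k^3t'$ with $0\le t'\le t_*$, this gives $\lambda(t)=\lambda_k(1-3t')^{1/3}(1+O(2^{-k}))$. By \eqref{between}, $\|D_{\lambda_k}u(t)-\bar u(t')\|\lesssim2^{-k}$. It follows that
$$\|D_{\lambda(t)}u(t)-U\|\lesssim2^{-k}\lesssim(T-t)^\gamma,\qquad\gamma=\frac{\log2}{3s_*}.$$
The proof of Theorem \ref{thm2} is complete. \qed

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}\label{s7}

\begin{proof}[Proof of Corollary \ref{cor1}]
Select one incoming and one outgoing edge. Join them by \eqref{type1}, with $\beta_1\in[-1,0)$ and with $\alpha_1$ so large that Theorem \ref{thm2} applies. On the remaining $m+n-2$ edges impose any dissipative condition $(Y',K')$ with $\dim Y'=d-1$. The direct sum is a dissipative condition on $\G$ with $\dim Y=d$.

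Extend the profile of Theorem \ref{thm2} by zero. On the remaining edges the linearized equation is the Airy equation. So the corresponding part of $S(s)$ has norm at most $e^{-3s/2}$, by \eqref{linenergy}. Hence \eqref{split} holds on $\G$. Step 4 of Section \ref{s6} gives the conclusion for all conditions in a neighborhood of the direct sum. We let $\mathcal O$ be the union of these neighborhoods.

If $m=n$, the choice $\beta_1=-1$ with $K'$ orthogonal gives a unitary condition. On the $\mathcal Y$-junction we take $\beta_1=-\frac12$, so that the entries of every nearby $K$ satisfy $3\beta_j^2<1$. The first family of \cite{Cav} consists of the conditions in which $Y$ is spanned by a vector with nonzero entries. The second consists of those in which $Y^\perp$ is spanned by such a vector. These families are open and dense among the conditions with $d=1$ and $d=2$, respectively. So they meet the neighborhoods just constructed in nonempty open sets.
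\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By density, the open ball of data that blow up contains a smooth function $u_0$ with compact support away from the vertex. If its lifespan is $T$, then the lifespan of $D_\kappa u_0$ is $\kappa^{-3}T<\infty$. For $\kappa\le1$ we have $\|D_\kappa u_0\|_{H^k}\le\kappa^{3/2}\|u_0\|_{H^k}$ and $\|D_\kappa u_0\|_{L^1}=\kappa\|u_0\|_{L^1}$. It remains to take $\kappa$ small.
\end{proof}

\end{document}
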